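# The threshold for Ramsey goodness of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Wang proved that the cycle $C_n$ is $H$-good whenever $n\ge C|H|$, for a large absolute constant $C$. We show that it suffices for $n$ to exceed the largest colour class of $H$ by $O(|H|/\chi(H)+\log\chi(H))$. In particular, $n\ge(1+O(1/\chi(H)))|H|$ suffices. For every sufficiently large chromatic number $k$ we determine the optimal constant in the Kuang–Wang theorem: it is $k/(k-1)$. We also determine the goodness threshold of every complete multipartite graph up to an absolute constant factor.

## 1. Introduction

The Ramsey number $R(C_n,H)$ is the least $N$ such that every $N$-vertex graph contains $C_n$ or has $H$ in its complement. Throughout, $H$ has $h$ vertices and chromatic number $k\ge2$, and $\sigma$ is the least size of a colour class in a proper $k$-colouring of $H$. Logarithms are natural unless a base is shown. Burr [2] observed that for $n\ge\sigma$,
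$$R(C_n,H)\ge (k-1)(n-1)+\sigma .$$
The cycle $C_n$ is *$H$-good* if equality holds. Let $n_0(H)\ge 3$ be the least integer such that $C_n$ is $H$-good for all $n\ge n_0(H)$.

### Previous results

Burr [2] proved that $n_0(H)$ is finite, and Allen, Brightwell and Skokan [1] conjectured that $n_0(H)\le kh$. The best general bounds are the following.

* Pokrovskiy and Sudakov [9] proved $n_0(K_{m_1,\dots,m_k})\le10^{60}m_k$ when $m_1\le\dots\le m_k$ and $m_k\ge k^{22}$ (see [4, Corollary 3.2] for this form).
* Keevash, Long and Skokan [5] proved $n_0(K_k)=\Theta(\log k/\log\log k)$. A recent preprint [8] announces $n_0(K_k)\le k$ for all $k\ge4$.
* Haslegrave, Hyde, Kim and Liu [4] proved $n_0(H)\le Ch\log^4k$. They raised the possibility that $n\ge(1+o(1))h$ suffices.
* Kuang and Wang [6] proved $n_0(H)\le Ch$ for a large absolute constant $C$, as conjectured by Pokrovskiy and Sudakov.

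### New results

Let $m=m(H)$ be the least integer such that $H$ has a proper $k$-colouring in which some class has size $\sigma$ and every class has size at most $m$. Thus $h/k\le m\le\alpha(H)$ and $m\le h-k+1$. For a complete multipartite graph, $m$ is the size of the largest part. Put
$$T=\frac{\log k}{\log\left(2+\frac{k\log k}{h}\right)}\le 2\log k .$$

**Theorem 1.** *There is an absolute constant $C$ such that, for every $H$, the cycle $C_n$ is $H$-good whenever*
$$n\ge m+C\left(\frac hk+T\right).$$

**Corollary 2.** *There is an absolute constant $C'$ such that $C_n$ is $H$-good whenever*
$$n\ge\Big(1+\frac{C'}k\Big)h\qquad\text{or}\qquad n\ge C'\big(\alpha(H)+\log k\big).$$

The first bound follows from $m\le h-k+1$ and $CT\le k+O(1)$. The second follows from $h/k\le m\le\alpha(H)$. For large $k$ we obtain the exact constant in front of $h$.

**Theorem 3.** *There is an absolute constant $k_0$ such that, if $k\ge k_0$, then $C_n$ is $H$-good whenever $n\ge\frac{k}{k-1}h$.*

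The following lower bounds show how sharp these results are.

**Theorem 4.**

1. *For every $H$, we have $n_0(H)>m$ and $n_0(H)>\frac{\log k}{10\log(2+\log k)}$.*
2. *If $H$ is complete multipartite, then $n_0(H)>T/10$.*
3. *For every $k\ge2$ there are arbitrarily large $k$-chromatic graphs $H$ with $n_0(H)>\frac k{k-1}(h-k)$.*

Up to the values of the constants, Theorem 1 contains the upper bounds of [4], [5], [6] and [9]. Together the theorems give the following conclusions.

* For **every complete multipartite graph**, $n_0(H)=\Theta(m+T)$ with absolute implied constants.
* For **every graph** with $m\ge\log k$, we have $n_0(H)=\Theta(m)$. Moreover $n_0(H)=(1+o(1))m$ if $h/k+\log k=o(m)$.
* For almost all $h$-vertex graphs, $n_0(H)=\Theta(\log h)$, since almost all have $\alpha(H)=O(\log h)$ and $k=O(h/\log h)$. The bound from [6] is $O(h)$.
* The condition $n\ge(1+o(1))h$ suggested in [4] suffices as $k\to\infty$, and fails for each fixed $k$. The constant $k/(k-1)$ in Theorem 3 is optimal.

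We do not determine the optimal constant for $k<k_0$, and we make no attempt to optimise $C$ or $k_0$.

### Method and credit

In a putative counterexample we find a *slice*: a set of at least $n/2$ vertices whose closed neighbourhood has at most $n-1$ vertices and whose boundary is very small. We then remove slices one at a time and place the colour classes of $H$ in them.

The first stage follows the plan of Keevash, Long and Skokan [5]: cover most of the graph by "hubs" and group the hubs into clusters. Lemmas 9 and 11(a) adapt their breadth-first search arguments. Their hubs are dense, whereas ours come from an expansion condition. Splicing cycles and shortening paths along chords are ideas used in [4, 6]. The main new steps are the construction of these hubs, the bound on the boundary of a slice, and the accounting in Section 5. We do not use the main theorems of [4], [5] or [6].

## 2. Notation and two quoted results

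For a vertex set $S$, let $\Gamma(S)$ be its external neighbourhood and let $\Gamma[S]=S\cup\Gamma(S)$. For a graph or path $F$, $|F|$ is its number of vertices. We often identify a vertex set with the subgraph it induces.

Two sets are *anticomplete* if they are disjoint and no edge joins them. For a positive integer $a$, let $\alpha_a(F)$ be the largest number of pairwise anticomplete $a$-element sets in $F$. This parameter is monotone under taking induced subgraphs, and $\alpha_a(A\cup B)\ge\alpha_a(A)+\alpha_a(B)$ when $A$ and $B$ are anticomplete. A graph $F$ is *$a$-joined* if $\alpha_a(F)\le1$, that is, if its complement has no $K_{a,a}$.

We use two external results.

**Theorem A** (Pokrovskiy and Sudakov [9, Lemma 3.7]). *Let $b\ge8$ and $\ell\ge2\cdot10^{49}b$ be integers. Let $F$ be a $b$-joined graph in which $|\Gamma[A]|\ge\ell$ whenever $|A|\ge b$. If $x,y$ are the ends of a path with at least $8b$ vertices, then they are the ends of a path with exactly $\ell$ vertices.*

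**Theorem B** (Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [3]). *There is a constant $L\ge2$ such that every graph $F$ with $|F|\ge3$ and the following two properties is Hamiltonian:*

* *$|\Gamma(A)|\ge L|A|$ whenever $|A|<|F|/(2L)$;*
* *any two disjoint sets of size at least $|F|/(2L)$ are joined by an edge.*

Fix a power of two $K=2^\kappa\ge\max\{5L,10^{53}\}$.

## 3. Lemmas

Call a vertex set $U$ *flexible* if it has the following properties:

* $|U|\ge100$ and $U$ induces a Hamiltonian graph;
* for all distinct $x,y\in U$ and every integer $\ell\in[0.1|U|,\,0.99|U|]$, there is an $x$–$y$ path inside $U$ with exactly $\ell$ vertices.

**Lemma 5.** *Let $F$ be $b$-joined, and let $W\subseteq V(F)$ with $|W|\ge5Lb$. There is a set $Y$ with $|Y|<b$ and $|\Gamma(Y)\cap W|\le Lb$ such that $F[X]$ is Hamiltonian whenever $W\setminus Y\subseteq X\subseteq V(F)\setminus Y$.*

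*Proof.* We use the standard device of removing a maximal non-expanding set. Let $Y$ be maximal subject to $|Y|\le2b$ and $|\Gamma(Y)\cap W|\le L|Y|$. If $|Y|\ge b$, then fewer than $b$ vertices lie outside $\Gamma[Y]$. This gives $|W|<3b+2Lb\le5Lb$, a contradiction. So $|Y|<b$.

Let $X$ be as stated, and let $A\subseteq X$ be nonempty. If $|A|\le b$, maximality gives $|\Gamma(A\cup Y)\cap W|>L|A|+L|Y|$. Hence $\Gamma(A)$ has more than $L|A|$ vertices in $W\setminus Y\subseteq X$. If $b<|A|<|X|/(2L)$, then $|\Gamma(A)\cap X|>|X|-|A|-b\ge L|A|$. Finally, $|X|/(2L)\ge b$. So Theorem B applies to $F[X]$. ∎

**Lemma 6.** *Let $F$ be $b$-joined.*

*(a) If $|F|\ge Kb$, then $F$ has a flexible set missing fewer than $b$ vertices.*

*(b) If $n\ge Kb$ and $F$ is $C_n$-free, then there is a set $Y$ with $|Y|<b$, $|\Gamma[Y]|\le Kb$ and $|F|-|Y|\le n-1$.*

*Proof.* (a) Apply Lemma 5 with $W=V(F)$, and let $U=V(F)\setminus Y$. Then $F[U]$ is Hamiltonian, so any two of its vertices are the ends of a path with at least $|U|/2\ge64b$ vertices. In $F[U]$, every set of at least $b$ vertices has a closed neighbourhood of size greater than $|U|-b\ge0.99|U|$. Also $0.1|U|\ge 2\cdot10^{49}\cdot8b$. Now apply Theorem A to $F[U]$ with $8b$ in place of $b$.

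(b) If $|F|<n$, take $Y=\varnothing$. Otherwise apply Lemma 5 with $|W|=n$. If $|F|-|Y|\ge n$, we could choose $X$ with $|X|=n$ and obtain $C_n$. So $|F|-|Y|\le n-1$. In particular fewer than $b$ vertices lie outside $W$, and so $|\Gamma[Y]|\le b+Lb+b\le Kb$. ∎

A cycle *traverses* a set $U$ if its vertices in $U$ form a single subpath with at least two vertices.

**Lemma 7.** *Let $U_1,\dots,U_p$ be disjoint flexible sets in $G$, each of size at most $2n$, with total size at least $1.1n$. If some cycle of length at most $n/2$ traverses every $U_i$, then $G$ contains $C_n$.*

*Proof.* Assume $U_1$ is the largest set. Replace the subpaths in $U_1,\dots,U_j$ by paths given by flexibility. The resulting cycle lengths form an integer interval $[x_j,y_j]$, with
$$y_j-x_j\ge\lfloor0.99|U_1|\rfloor-\lceil0.1|U_1|\rceil .$$
Hence $x_{j+1}\le x_j+\lceil0.1|U_1|\rceil\le y_j$. Also $x_1\le n$ and $y_p\ge0.98\sum_i|U_i|\ge n$. So the least $j$ with $y_j\ge n$ satisfies $n\in[x_j,y_j]$. ∎

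**Lemma 8.** *Let $Q_1,\dots,Q_p$ be disjoint cycles in a graph, where $p\ge2$, and let $\mathcal T$ be a tree on $\{1,\dots,p\}$. Suppose that for each edge $ij$ of $\mathcal T$ there is a matching $M_{ij}$ of $q\ge10^6p^4$ edges between $Q_i$ and $Q_j$. Then there is a cycle inside $\bigcup_i V(Q_i)$ that contains at least $0.98|Q_i|$ vertices of each $Q_i$ and traverses $V(Q_i)$ for each leaf $i$ of $\mathcal T$.*

*Proof.* List the vertices cycle by cycle, each cycle in cyclic order, and cut the list between different cycles. For each of the $2p-1$ sets $X$ of the form $V(Q_i)$ or $V(M_{ij})$, also cut after every $\lfloor|X|/(100p)\rfloor$-th element of $X$. Each $X$ causes at most $200p$ cuts. So the cycles are divided into at most $400p^2$ vertex-disjoint *arcs*, each containing at most $|X|/(100p)$ elements of every such $X$.

Process the edges $ij$ of $\mathcal T$ in turn, reserving two new arcs for each. Fewer than $2p$ arcs are ever reserved, so together they contain at most $2\%$ of each $X$. Thus at least $q/2>(400p^2)^2$ edges of $M_{ij}$ avoid the arcs reserved so far. Two of these edges, say $xx'$ and $yy'$, join the same pair of arcs, with $x,y\in V(Q_i)$. Reserve those two arcs. Delete the edges and interior vertices of their $x$–$y$ and $x'$–$y'$ subpaths, and add $xx'$ and $yy'$.

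Since $\mathcal T$ is a tree, each step merges two different current cycles into one. Unreserved arcs stay intact. The final cycle has the required properties. ∎

**Lemma 9.** *Let $\gamma>1$, and let $F$ be a $C_n$-free graph with $3\log_\gamma|F|\le n$. Then $F$ has an induced subgraph on at least $|F|/(8\gamma^2)$ vertices in which every component has fewer than $n$ vertices.*

*Proof.* We first claim that every graph $F'$ has a set $X$ of at least $|F'|/(2\gamma)$ vertices with the following property: each component of $F'[X]$ lies in a single level, of depth at most $\log_\gamma|F'|$, of some rooted tree in $F'$.

Let $B_r$ be the ball of radius $r$ about some vertex, and take the least $r$ with $|B_{r+1}|\le\gamma|B_r|$. Then $r\le\log_\gamma|F'|$. Put into $X$ the even or the odd breadth-first levels of $B_r$, whichever contain more vertices. Delete $B_{r+1}$ and repeat. Chosen vertices from different levels or different rounds are nonadjacent, so the claim follows.

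Apply the claim to $F$ to get $X$, and then to $F[X]$ to get $Y$. We show that $F[Y]$ has no $n$-vertex path. Suppose $z_0\dots z_{n-1}$ is one. It lies at some depth $r\ge1$ in a tree in $F[X]$ with root $y$. That tree lies in a component $X_0$ of $F[X]$, and $X_0$ lies in one level of a tree in $F$. The latter tree contains a $y$–$z_0$ path of length $\ell\le2\log_\gamma|F|$ with no interior vertex in $X_0$. Set $j=n-\ell-r\ge0$. Follow this path from $y$ to $z_0$, then follow $z_0\dots z_j$, and then return to $y$ along the former tree. This is a cycle of length $n$, a contradiction.

It remains to keep half of $Y$. If a component of $F[Y]$ has at least $n$ vertices, take a depth-first search tree of it. Let $v$ be a deepest vertex whose subtree has at least $n$ vertices. The set $S$ of proper descendants of $v$ has size at least $n-1$, and its components have fewer than $n$ vertices. All external neighbours of $S$ lie on the path from the root to $v$, which has at most $n-1$ vertices. Keep $S$, discard this path, and repeat in the rest of the graph. When no large component remains, keep everything left. At least half of $Y$ is kept. ∎

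**Lemma 10.** *Let $a,p\ge1$ and $t\ge2$ be integers, and suppose $\alpha_a(F)\le p$. Then all but at most $3pat$ vertices of $F$ can be partitioned into at most $p$ sets, called cells, such that any two vertices in the same cell are joined in $F$ by a path with at most $7\log_t(at)$ vertices.*

*Proof.* While the current graph has a nonempty set $S$ with $|S|<a$ and $|\Gamma[S]|\le t|S|$, delete $\Gamma[S]$. The chosen sets $S$ are pairwise anticomplete in $F$. Group them greedily into unions of size in $[a,2a)$, leaving fewer than $a$ vertices over. There are at most $p$ groups, so the sets $S$ have total size at most $3pa$. Hence at most $3pat$ vertices are deleted.

Let $r=\lceil\log_ta\rceil$. In the remaining graph every ball of radius $r$ has at least $a$ vertices. Take a maximal set of vertices at pairwise distance at least $2r+2$ in that graph. Their balls of radius $r$ are pairwise anticomplete, so there are at most $p$ of them. Assign each remaining vertex to one of them within distance $2r+1$. Two vertices of the same cell are then joined by a path with at most $4r+3\le7\log_t(at)$ vertices. ∎

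**Lemma 11.** *Let $d,t\ge2$ be integers.*

*(a) A graph with at most $N$ vertices and average degree at least $16d(t+1)$ has a cycle of length between $2t$ and $2t+2\log_dN$.*

*(b) A bipartite graph with classes $I$ and $X$, where $|I|\le N$, and with more than $d|I|+|X|$ edges has a cycle with at most $2+2\log_dN$ vertices in $I$.*

*Proof.* (a) Pass to a bipartite subgraph of minimum degree at least $4d(t+1)$. Let $\Lambda_0,\Lambda_1,\dots$ be the levels of a breadth-first search tree in it, and take the least $r$ with $|\Lambda_{r+1}|\le d|\Lambda_r|$. Then $1\le r\le\log_dN$ and $|\Lambda_{r-1}|\le|\Lambda_r|$.

One of $\Lambda_{r-1}\cup\Lambda_r$ and $\Lambda_r\cup\Lambda_{r+1}$ spans at least $2d(t+1)|\Lambda_r|$ edges, and each has at most $2d|\Lambda_r|$ vertices. So one of them has a subgraph of minimum degree at least $t+1$. In it, greedily find a path of length $2t$ with both ends in the level nearer the root. Close this path through the tree, using at most $2r$ further edges.

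(b) Repeatedly delete vertices of $I$ of degree at most $d$ and vertices of $X$ of degree at most $1$. Some edges remain. Let $r=\lfloor\log_dN\rfloor+1$. From a remaining vertex of $I$ there are at least $d^r>|I|$ non-backtracking walks of length $2r$. Two of them have the same end, so there is a cycle of length at most $4r$. ∎

## 4. The structure of $C_n$-free graphs

Let $c=1/(100\kappa)$, and let $t_0$ be a sufficiently large absolute constant. In this section $G$ is a $C_n$-free graph on $N$ vertices, and $a\ge1$ and $t\ge t_0$ are integers with
$$at^{20}\le n\le N\le t^{cn}.\tag{1}$$
Put $\nu=N/n$, $d=at$ and $D=7\log_td$. Since $D+4\le11\log_td$, we have
$$(2t+2\log_dN)(D+4)\le22at^2+22cn\le n/2.\tag{2}$$

**Proposition 12.** *If $\alpha_a(G)\le1.01\nu$, then $G$ has at least $0.83\nu$ pairwise anticomplete sets, each of size at least $0.7n$.*

*Proof.* Let $\eta=10^{-4}$. A *hub* is a flexible set $U$ with $n/t\le|U|\le n$ and $\alpha_a(U)\le t$.

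**Step 1: every set $W$ of at least $\eta N$ vertices contains a hub.**

Let $\gamma=t^{1/(3\kappa+7)}$, which is large because $t\ge t_0$. By (1), $3\log_\gamma N\le n$. Lemma 9 gives a subset of $W$ of size at least $\eta N/(8\gamma^2)\ge2a$ whose components have fewer than $n$ vertices. Group the components of size less than $a$ into unions of size in $[a,2a)$, discarding fewer than $a$ vertices.

We now have pairwise anticomplete sets, with sizes in $[a,n]$ and total size at least $\eta N/(16\gamma^2)$. Their values of $\alpha_a$ sum to at most $1.01\nu$. So one of them, say $Z$, satisfies
$$|Z|/\alpha_a(Z)\ge\eta n/(17\gamma^2)\ge n/\gamma^3.$$
Thus $|Z|\ge n/\gamma^3$ and $\alpha_a(Z)\le\gamma^3\le t$.

Choose $X\subseteq Z$ with $|X|\ge a$ to maximise $|X|/\alpha_a(X)^{\kappa+1}$. Comparison with $Z$ gives $|X|\ge n/\gamma^{3\kappa+6}\ge2n/t$. Let $b=\lfloor|X|/K\rfloor$, so that $b\ge a$ and $b>|X|/2^{\kappa+1}$.

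If $X$ contained two anticomplete $b$-element sets, one of them would have $\alpha_a$ at most $\alpha_a(X)/2$. That set would contradict the choice of $X$. So $X$ is $b$-joined, and Lemma 6(a) gives a hub inside $X$.

By Step 1 we can fix disjoint hubs covering all but at most $\eta N$ vertices. There are at most $t\nu$ of them. Call two hubs *linked* if there is a matching of $t^5$ edges between them. A *cluster* is the union of the hubs in one component of the resulting graph.

**Step 2: every cluster has fewer than $1.05n$ vertices.**

Otherwise, adding hubs one at a time, we find a tree of $p$ linked hubs with total size at least $1.05n$, where $2\le p\le2t$. Since $t^5\ge10^6p^4$, Lemma 8 applies to their Hamilton cycles. Let $U$ be a leaf hub. The resulting cycle consists of an $x$–$y$ path inside $U$, with $x\ne y$, and a path $P$ disjoint from $U$ with
$$|P|\ge0.98(1.05n-|U|)\ge n-0.99|U|.$$

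Each hub has independence number less than $(t+1)a$, so the union of these $p$ hubs has independence number less than $4at^2$. Hence every subpath of $P$ with $8at^2$ vertices has a chord. Using the chord shortens $P$ by between $1$ and $8at^2$ vertices and keeps its ends.

Do this repeatedly while $|P|>n-0.1|U|$. Since $8at^2\le0.89|U|$, we stop with $0.1|U|\le n-|P|\le0.99|U|$. An $x$–$y$ path in $U$ with $n-|P|$ vertices now completes a $C_n$, a contradiction.

**Step 3: few vertices cover all edges between clusters.**

By Lemma 10, each hub splits into at most $t$ cells and at most $3at^2$ exceptional vertices. The total number of exceptional vertices is at most $3at^3\nu\le\eta N$. Let $M$ be a maximal matching among the edges whose ends are non-exceptional and lie in different clusters. We claim that $|M|<\eta N$.

Suppose not. Choose one cell of each hub uniformly and independently. For some choice, at least $\eta N/t^2$ edges of $M$ have both ends in chosen cells. Form a graph on the hubs by joining two hubs when such an edge runs between them. Hubs in different clusters are not linked, so fewer than $t^5$ edges of $M$ join any pair. The average degree of this graph is therefore at least
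$$\frac{2\eta N/t^7}{t\nu}=\frac{2\eta n}{t^8}\ge16d(t+1).$$

By Lemma 11(a), it has a cycle through between $2t$ and $2t+2\log_dN$ hubs. In each of these hubs, the two corresponding edges of $M$ have distinct ends in the chosen cell. Join these ends inside the hub by a path with at most $D$ vertices. By (2), we obtain a cycle of length at most $n/2$ in $G$. It traverses hubs of total size at least $2n$, so Lemma 7 gives $C_n$. This contradiction proves the claim.

**Step 4: counting.**

Delete the uncovered vertices, the exceptional vertices and $V(M)$. What remains of the clusters are pairwise anticomplete sets. Those of size less than $a$ contain at most $at\nu\le\eta N$ vertices in total. The others number at most $1.01\nu$ and cover at least $(1-5\eta)N$ vertices. If $s$ of them have size at least $0.7n$, then Step 2 gives
$$(1-5\eta)N\le0.7n\cdot1.01\nu+0.35ns.$$
Hence $s\ge0.83\nu$. ∎

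An *$a$-slice* of $G$ is a set $S$ with
$$|S|\ge n/2,\qquad|\Gamma[S]|\le n-1,\qquad|\Gamma(S)|\le at^2.$$

Consider a family of pairwise anticomplete sets, each of size at least $n/2$. Give a member weight $1$ if it is $a$-joined and weight $2$ otherwise. Let $w_a(G)$ be the largest total weight of such a family. Clearly $w_a(G)\le\alpha_a(G)$.

**Proposition 13.** *Suppose that $G$ has at least $0.83\nu$ pairwise anticomplete sets of size at least $0.7n$, and that $w_a(G)\le1.01\nu$. Then $G$ has an $a$-slice.*

*Proof.* We use the hypothesis on $w_a$ in the following form.

$(*)$ Among any $p$ pairwise anticomplete sets of size at least $n/2$, at least $2p-1.01\nu$ are $a$-joined.

So there are pairwise anticomplete $a$-joined sets $V_1,\dots,V_s$ of size at least $0.7n$, where $0.65\nu\le s\le1.01\nu$.

Call an $a$-joined set $A$ with $|A|\ge0.6n$ a *block*. By Lemma 6, a block has size at most $2n$ and contains a flexible set $A^*$ missing fewer than $a$ of its vertices. Apply Lemma 10 to $A^*$ with $p=1$. This gives a *core* $A^\circ\subseteq A^*$ with $|A\setminus A^\circ|\le4d$, any two vertices of which are joined inside $A^*$ by a path with at most $D$ vertices.

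Given a family of disjoint blocks, a *connector* is a path of length at most $5$ whose ends lie in the cores of two different blocks and whose interior avoids all blocks of the family.

$(**)$ No $p$ of the blocks, where $2\le p\le2+2\log_dN$, can be joined cyclically by $p$ vertex-disjoint connectors.

Indeed, joining the ends of the connectors by short paths inside the sets $A^*$ would give a cycle of length at most $p(D+4)$, which is at most $n/2$ by (2). This cycle traverses flexible sets of total size at least $2(0.6n-a)\ge1.1n$, so Lemma 7 would give $C_n$.

**Step 1: moving the blocks far apart.**

Let $\mathcal P$ be a maximal family of vertex-disjoint connectors for $V_1,\dots,V_s$. The incidence graph between the blocks and $\mathcal P$ has $2|\mathcal P|$ edges. By $(**)$ and Lemma 11(b), $2|\mathcal P|\le ds+|\mathcal P|$, so $|\mathcal P|\le ds$.

Let $X$ consist of the vertices of the paths in $\mathcal P$ together with all the sets $V_i\setminus V_i^\circ$. Then $|X|\le10ds$. Put $B_i=V_i\setminus X$. In $G-X$ the sets $B_i$ are at pairwise distance at least $6$. Otherwise a shortest path among all those joining two different sets $B_i$ would be a connector disjoint from the paths in $\mathcal P$.

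Let $I=\{i:|B_i|\ge0.6n\}$. Then $|I|\ge s-|X|/(0.1n)\ge0.99s\ge0.64\nu$.

**Step 2: enlarging the blocks.**

For $i\in I$, let $A_i$ and $A_i^+$ be the sets of vertices within distance $1$ and $2$, respectively, of $B_i$ in $G-X$. The sets $A_i^+$ are pairwise anticomplete. Let $J$ be the set of $i\in I$ for which $A_i^+$ is $a$-joined. By $(*)$, $|J|\ge0.27\nu\ge s/4$.

For $i\in J$, the set $A_i$ is a block. Moreover $A_i^+\setminus A_i$ is anticomplete to $B_i$, so $|A_i^+\setminus A_i|<a$.

For each $i\in J$, take a maximal matching $M_i$ between $A_i^\circ$ and $X$. Form a bipartite graph on $J$ and $X$ by joining $i$ to every vertex of $X\cap V(M_i)$. A cycle in this graph joins the corresponding blocks $A_i$ cyclically by vertex-disjoint connectors of length $2$. So $(**)$ and Lemma 11(b) give
$$\sum_{i\in J}|M_i|\le d|J|+|X|\le41d|J|.$$
Fix $i\in J$ with $|M_i|\le41d$.

**Step 3: extracting the slice.**

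Let $S_0=A_i^\circ\setminus V(M_i)$ and $Z=A_i^+\cup V(M_i)$. Neighbours of $S_0$ outside $X$ lie in $A_i^+$. Neighbours of $S_0$ in $X$ lie in $V(M_i)$, by maximality. Thus $\Gamma[S_0]\subseteq Z$. Also
$$|Z\setminus S_0|\le a+4d+82d\le87d.$$

Every $90d$-element subset of $Z$ therefore contains $a$ vertices of the $a$-joined set $S_0$. So $Z$ is $90d$-joined. By Lemma 6(b), there is $Y\subseteq Z$ with $|Z\setminus Y|\le n-1$ and $|\Gamma[Y]\cap Z|\le90Kd$.

Put $S=S_0\setminus\Gamma[Y]$. Then $\Gamma[S]\subseteq Z\setminus Y$, so $|\Gamma[S]|\le n-1$. Moreover
$$|\Gamma(S)|\le|Z\setminus S|\le87d+90Kd\le at^2,$$
and $|S|\ge0.6n-at^2\ge n/2$. ∎

The two propositions together give the following.

**Corollary 14.** *If $\alpha_a(G)\le1.01N/n$, then $G$ has an $a$-slice.*

## 5. Proofs of Theorems 1 and 3

### 5.1 Common setup

Fix a proper colouring of $H$ with class sizes $\sigma=m_1\le\dots\le m_k=m$. A list of positive integers *fits* in a graph if the graph has pairwise anticomplete sets of those sizes. If $(m_1,\dots,m_k)$ fits in $G$, then the complement of $G$ contains $H$.

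We use two simple facts throughout. If a list fits in $G-\Gamma[S]$, then that list with one further entry of size at most $|S|$ fits in $G$. If a list fits, it still fits after two entries are replaced by their sum.

Let $C$ be large in terms of $t_0$ and $c$, and put $g=C(h/k+T)$. Assume that $n\ge g$ and $n>m$. By Burr's lower bound, it suffices to derive a contradiction from the following assumption:

> $G$ is a $C_n$-free graph on $(k-1)(n-1)+\sigma$ vertices in which $(m_1,\dots,m_k)$ does not fit.

Set
$$\xi=\frac{k\log k}h,\qquad a=\Big\lceil\frac{1000h}k\Big\rceil,\qquad t=\big\lceil t_0(2+\xi)^{1/40}\big\rceil .$$
We have $1+\xi/\log(2+\xi)\ge\frac12\sqrt{2+\xi}$. This is clear for $\xi\le2$, and for $\xi\ge2$ it follows from $\log(2+\xi)\le\sqrt{2+\xi}$. Hence
$$n\ge g=\frac{Ch}k\Big(1+\frac{\xi}{\log(2+\xi)}\Big)\ge\frac{Ch}{2k}\sqrt{2+\xi}\ge at^{20}.$$
Also $\log k=T\log(2+\xi)\le(40n/C)\log t$, and $\log n\le cn/2$ because $n\ge C$. So $|G|\le kn\le t^{cn}$. Thus (1) holds for every induced subgraph of $G$ with at least $n$ vertices. It still holds if $a$ is replaced by a smaller positive integer.

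An entry $x$ of a list can be accommodated by $\lceil x/b\rceil$ anticomplete $b$-element sets. So if a list of $j\ge2$ entries with average at most $b/500$ does not fit in a graph $G'$, then
$$\alpha_b(G')\le j+j/500-1\le1.004(j-1).\tag{3}$$

Call an entry *big* if it exceeds $n/2$.

**Lemma 15.** *Let $P$ be a list of $j$ entries with average at most $2h/k$. Let $G'$ be an induced subgraph of $G$ with $|G'|\ge(j-1)(n-1)+\min P$.*

*(a) If $P$ does not fit in $G'$, then $G'$ has an $a$-slice.*

*(b) If $P$ has no big entry, then $P$ fits in $G'$.*

*Proof.* If $j=1$ then $P$ fits, so assume $j\ge2$. Then $|G'|\ge n$.

(a) By (3), $\alpha_a(G')\le1.004(j-1)\le1.01|G'|/n$. Apply Corollary 14.

(b) Use induction on $j$. If $P$ does not fit, take a slice $S$ by (a). It accommodates the largest entry. Removing that entry does not increase the average or change the minimum. So the other entries fit in $G'-\Gamma[S]$ by induction, a contradiction. ∎

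### 5.2 Proof of Theorem 1

Now $n\ge m+g$. Let $r$ be the number of big entries of $(m_1,\dots,m_k)$. By Lemma 15(b), $r\ge1$. Also $r\le2h/n\le2k/C$, so $k\ge10$ and $r\le k/10$. The entry $m_1\le h/k$ is not big.

Perform $\lfloor k/2\rfloor$ rounds. In each round, take an $a$-slice $S$ of the current graph and delete $\Gamma[S]$. Then remove from the current list the largest entry, other than the entry $m_1$, that is at most $|S|$.

We check that each round is possible. Before the round, the list has $j>k/2$ entries, so its average is at most $2h/k$. The current graph has at least $(j-1)(n-1)+\sigma$ vertices. The current list does not fit in it, since otherwise the original list would fit in $G$. So Lemma 15(a) provides a slice. An eligible entry exists because at least $j-r\ge2$ entries are not big.

After the last round, $j=\lceil k/2\rceil$ entries remain, and they do not fit in the remaining graph $G'$. By Lemma 15(b), one of them is big. Hence every round with $|S|\ge m$ removed a big entry. So at least $\lfloor k/2\rfloor-r\ge k/4$ rounds had $|S|<m$. Each of these rounds deleted at most
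$$m-1+at^2\le n-1-g/2$$
vertices. Since $kg/8\ge2h\ge rn$, we obtain
$$|G'|\ge(j-1)(n-1)+\sigma+kg/8\ge(j+r-1)(n-1)+\sigma.$$

Split each remaining big entry into two positive entries of size at most $n/2$. This is possible because $m\le n-1$. The new list has at most $j+r$ entries, contains $\sigma$, has no big entry, and has average at most $2h/k$. By Lemma 15(b) it fits in $G'$. Then so does the unsplit list, a contradiction. ∎

### 5.3 Proof of Theorem 3

Now $k$ is large and $n\ge kh/(k-1)$. Since $h\ge k$, we have $g\le10^{-4}h$, so the setup of Section 5.1 applies. By Theorem 1 we may assume $n<m+g$. It follows that
$$h-1\ge0.999n\qquad\text{and}\qquad h':=h-m\le10^{-4}h .$$
In particular none of $m_1,\dots,m_{k-1}$ is big. Call these the *small* entries.

Let $a'=\lceil1000h'/(k-1)\rceil\le a$. Since $\xi\le\log k$, we have $t\le2t_0(2+\log k)^{1/40}$. So for large $k$,
$$a't^2\le1001t^2h'/(k-1)\le h'.$$

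Put $G_0=G$. For $i=0,\dots,k-2$ we will find an $a'$-slice $S_{i+1}$ of $G_i$ with $|S_{i+1}|<m$, and we let $G_{i+1}=G_i-\Gamma[S_{i+1}]$. Each such step deletes at most $m-1+h'=h-1$ vertices. Since $|G|\ge(k-1)(n-1)\ge k(h-1)$, after $i$ steps we have
$$|G_i|\ge(k-i)(h-1)\ge0.999(k-i)n.\tag{4}$$

Suppose $i\le k-2$ steps have been completed. Then $|G_i|\ge n$. We first show that $G_i$ has an $a'$-slice.

*Case $i\ge2$.* The set $S_1\cup S_2$ accommodates $m$, and $S_3,\dots,S_i$ accommodate the $i-2$ largest small entries. So the other $k-i+1$ small entries do not fit in $G_i$. Their average is at most $h'/(k-1)$. By (3) and (4),
$$\alpha_{a'}(G_i)\le1.004(k-i)\le1.01|G_i|/n.$$
Corollary 14 gives an $a'$-slice.

*Case $i\le1$.* The list obtained by removing $i$ small entries does not fit in $G_i$, and its average is at most $2h/k$. By (3) and (4), $\alpha_a(G_i)\le1.01|G_i|/n$. So the conclusion of Proposition 12 holds for $G_i$.

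We claim that also $w_{a'}(G_i)\le1.01|G_i|/n$. Otherwise, by (4), some family has weight greater than $1.008(k-1)$. Two of its members together accommodate $m$. The union of the other members has $\alpha_{a'}$ at least $1.008(k-1)-4>1.004(k-2)$, so all the small entries fit in it by (3). Then the whole list fits in $G$, a contradiction. Proposition 13, applied with $a'$, now gives an $a'$-slice.

In either case let $S_{i+1}$ be the slice found. Suppose $|S_{i+1}|\ge m$. Then $S_{i+1}$ accommodates $m$, and $S_1,\dots,S_i$ accommodate the $i$ largest small entries. The graph $G_{i+1}$ has at least $(k-i-2)(n-1)+\sigma$ vertices, so the other $k-i-1$ small entries fit in it by Lemma 15(b). This is a contradiction. So $|S_{i+1}|<m$, and the step is complete.

Finally, (4) gives $|G_{k-1}|\ge h-1\ge m$. So $G_{k-1}$ accommodates $m$, while $S_1,\dots,S_{k-1}$ accommodate the small entries. The whole list fits in $G$, a contradiction. ∎

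## 6. Proof of Theorem 4

**The bound $n_0(H)>m$.** We may assume $m\ge3$, and we show that $C_m$ is not $H$-good. If $\sigma=m$, then $R(C_m,H)\ge h=km>(k-1)(m-1)+\sigma$.

If $\sigma<m$, take the disjoint union of $k-1$ copies of $K_{m-1}$ and one $K_\sigma$. It is $C_m$-free and has $(k-1)(m-1)+\sigma$ vertices. A copy of $H$ in its complement would give a proper $k$-colouring with a class of size $\sigma$ and all classes smaller than $m$. This contradicts the definition of $m$.

**Part 3.** We use the familiar disjoint-clique construction against a book; see [7] for more on cycles versus books. For $r\ge2$, let $H$ be the complete $k$-partite graph with $k-1$ singleton parts and one part of size $(k-1)r+1$. Let $n=kr=\frac k{k-1}(h-k)$.

The disjoint union of $k$ copies of $K_{(k-1)r}$ is $C_n$-free. Its complement is $H$-free, because every proper $k$-colouring of $H$ has a class of size $(k-1)r+1$. It has $k(k-1)r\ge(k-1)(n-1)+1$ vertices, so $C_n$ is not $H$-good.

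**The logarithmic bounds.** We use the classical deletion method, as in [5]. Let $\xi=\log k$ for part 1 and $\xi=k\log k/h$ for part 2. Put
$$n=\left\lfloor\frac{\log k}{10\log(2+\xi)}\right\rfloor\le\log k.$$
It suffices to show that $n_0(H)>n$. By the first bound we may assume $n\ge3$ and $n>m$. Since $kn\ge(k-1)(n-1)+\sigma$, it is enough to find a $C_n$-free graph on at least $kn$ vertices whose complement is $H$-free.

Let $\Delta=k^{1/n}\ge(2+\xi)^{10}\ge256\xi^2$. Take a random graph on $2kn$ vertices with edge probability $p=\Delta/(2kn)$. The expected number of cycles of length at most $n$ is at most $\sum_{\ell=3}^n\Delta^\ell/(2\ell)\le kn/6$. So with probability at least $5/6$, we can delete at most $kn$ vertices and obtain an induced subgraph $G$ of girth greater than $n$.

For part 1, note that $H$ has a subgraph $H'$ of minimum degree at least $k-1$. If $H'$ has $v$ vertices, then it has at least $vk/4$ edges. The expected number of copies of $H'$ in the complement of the random graph is at most
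$$\big(2kn\,e^{-\Delta/(8n)}\big)^v\le\big(2k^2\cdot k^{-32}\big)^v<\tfrac12 .$$
So with positive probability $G$ is as required.

For part 2, let $y=kn/h$, so that $1\le y\le\xi$. Let $u=\lceil h/2\rceil$. Since $h\ge k=\Delta^n\ge4$, we have $u-1\ge h/4$. The expected number of independent $u$-element sets is at most
$$\binom{2kn}{u}e^{-pu(u-1)/2}\le\big(4ey\,e^{-\Delta/(16y)}\big)^u\le\big(4ey\,e^{-16y}\big)^u<\tfrac12 .$$
So we may choose $G$ with girth greater than $n$ and $\alpha(G)<h/2$.

Suppose the complement of $G$ contained the complete multipartite graph $H$. Its parts would be pairwise anticomplete in $G$. Each part has at most $m<n$ vertices, so it induces a forest. Hence $G$ would contain an induced forest on $h$ vertices, and so an independent set of size at least $h/2$. This contradiction completes the proof. ∎
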